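\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\LSC}{LSC}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated Laplacians]{Existence through curvature for the truncated Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded domains of $\R^N$, convex or not, in which the Dirichlet problem for the truncated Laplacian $\Ppk$, $k<N$, with a first order term of size $b\geq0$, is solvable for all data. A Lipschitz domain has this property if and only if it can be approximated within distance $\delta$ by smooth domains whose $k$ smallest principal curvatures have a sum exceeding $b$ by much more than $\delta$. For arbitrary domains the criterion is a lower curvature bound together with the absence, in the boundary, of certain generalized surfaces of mean curvature at most $b$. We make the criterion explicit for $k=1$ and $k=N-1$, and show that classical submanifolds do not detect it. For convex domains and $b=0$ we also characterize the individual data for which a solution exists, and we find the optimal modulus of continuity.
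\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda_1(X)\leq\cdots\leq\lambda_N(X)$ for the eigenvalues of a symmetric $N\times N$ matrix $X$. The truncated Laplacians are the partial traces
\[
\Pmk(X)=\lambda_1(X)+\cdots+\lambda_k(X),\qquad \Ppk(X)=\lambda_{N-k+1}(X)+\cdots+\lambda_N(X).
\]
We fix $1\leq k<N$ and, since $\Pmk(X)=-\Ppk(-X)$, we only deal with $\Ppk$. Given a bounded domain $\Omega\subset\R^N$ and a constant $b\geq0$, we ask when the problem
\begin{equation}\label{DP}
\left\{\begin{array}{cl}
\Ppk(D^2u)+H(x,Du)=f(x) & \text{in $\Omega$}\\
u=g & \text{on $\pl\Omega$}
\end{array}\right.
\end{equation}
has a viscosity solution $u\in C(\ol\Omega)$. We call $H\in C(\ol\Omega\times\R^N)$ \emph{admissible} if, for some modulus $\omega$,
\[
|H(x,p)-H(x,q)|\leq b|p-q|,\qquad |H(x,p)-H(y,p)|\leq\omega\big(|x-y|(1+|p|)\big).
\]
The model case is
\begin{equation}\label{model}
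\Ppk(D^2u)+b|Du|=-1\quad\text{in $\Omega$},\qquad u=0\quad\text{on $\pl\Omega$}.
\end{equation}

These operators originate in geometry \cite{Sha,Wu,AS}, and their viscosity theory goes back to \cite{HL1,CLN}. The existence theorems of Harvey and Lawson \cite{HL1,HL3} require a smooth boundary satisfying a strict curvature inequality. Birindelli, Galise and Ishii \cite{BGI} solved \eqref{DP}, with $g=0$, in intersections of balls of radius $R<k/b$. In \cite[Theorems 1 and 2]{BGI2} they obtained a necessary and sufficient condition: \emph{if $\Omega$ is convex, $H=0$ and $g=0$, then \eqref{DP} is uniquely solvable for all bounded $f\in C(\Omega)$ if and only if $\pl\Omega$ contains no $k$-disc.} Here a $k$-disc is an open ball of a $k$-dimensional affine subspace. For $b>0$ they found two obstructions, namely a nearly flat boundary point and an inscribed ball of radius $k/b$, but no characterization.

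Our purpose is to remove the three restrictions: convexity, $H=0$ and $g=0$. For an open set $U$ let $d_U=\dist(\cdot,\R^N\setminus U)$, and put
\[
d=d_\Omega,\qquad \Omega_\delta=\{d>\delta\},\qquad S_\delta=\{0<d<\delta\},
\]
where $\delta>0$ is always smaller than the inradius of $\Omega$. If $U$ is of class $C^2$, we denote by $\kappa_1\leq\cdots\leq\kappa_{N-1}$ the principal curvatures of $\pl U$, with the sign that makes them positive for a ball, and we set $\cK_k=\kappa_1+\cdots+\kappa_k$. Define
\[
\Lambda_k(\delta)=\sup\Big\{\min_{\pl U}\cK_k\;:\;U\text{ open and of class $C^2$},\ \Omega_\delta\subset U\Subset\Omega\Big\}.
\]
This is the best curvature bound one can reach by moving the boundary inwards by at most $\delta$. It is nondecreasing in $\delta$, and its limit $\Lambda_k(0^+)$ replaces $\min_{\pl\Omega}\cK_k$ when $\Omega$ is not smooth.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain and $b\geq0$. The following are equivalent.
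\begin{enumerate}
\item[(i)] Problem \eqref{DP} has a unique solution for every admissible $H$, every bounded $f\in C(\Omega)$ and every $g\in C(\pl\Omega)$.
\item[(ii)] Problem \eqref{model} has a solution.
\item[(iii)] $\displaystyle\lim_{\delta\to0}\frac{\Lambda_k(\delta)-b}{\delta}=+\infty$.
\end{enumerate}
In an arbitrary bounded domain, {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)}. They hold if $b<\Lambda_k(0^+)$ and fail if $b>\Lambda_k(0^+)$.
\end{theorem}

We say that $\Omega$ is \emph{$b$-regular} if (i) holds. No separate restriction on the size of $\Omega$ is needed. Indeed, if $\Omega$ contains a ball of radius $R$, then $\Lambda_k(\delta)\leq k/(R-\delta)$, so that (iii) fails for $bR\geq k$. The rate of divergence in (iii) also governs the H\"older exponent of the solution, see Theorem \ref{holder}.

We prove the implication (iii)$\Rightarrow$(ii) only for Lipschitz domains. To cover all domains we use a second criterion, which generalizes the absence of $k$-discs. Let $Z$ be the compact set of pairs $(P,h)$, where $P$ is an orthogonal projection of rank $k$ and $h\in\R^N$, $|h|\leq b$. Set
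\[
\cL\varphi(x,P,h)=\tr\big(PD^2\varphi(x)\big)+h\cdot D\varphi(x).
\]
A \emph{$b$-patch} is a nonzero, finite, positive measure $V$ on $\R^N\times Z$, with compact support, such that
\[
\|\pl V\|:=\sup\Big\{\int\cL\varphi\,dV\;:\;\varphi\in C_c^2(\R^N),\ |\varphi|\leq1\Big\}<\infty .
\]
A set $E\subset\R^N$ \emph{carries} $V$ if the support of $V$ lies in $E\times Z$. For instance, a smooth $k$-dimensional submanifold $M$ whose mean curvature vector $h_M$ satisfies $|h_M|\leq b$ carries a $b$-patch. To see this, take a nonzero $0\leq\vartheta\in C_c^\infty(M)$ and push $\vartheta\,d\mathcal H^k$ forward by $x\mapsto(x,T_xM,h_M(x))$; then $\int\cL\varphi\,dV=\int_M\vartheta\Delta_M\varphi=\int_M\varphi\Delta_M\vartheta$. A $b$-patch carried by $\pl\Omega$ is \emph{accessible} if it is a weak limit of $b$-patches $V_j$ carried by $\Omega$ with $\sup_j\|\pl V_j\|<\infty$.

\begin{theorem}\label{flat}
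A bounded domain $\Omega$ is $b$-regular if and only if $\Lambda_k(0^+)\geq b$ and $\pl\Omega$ carries no accessible $b$-patch. If $\Omega$ is locally the epigraph of a continuous function, the word ``accessible'' can be omitted.
\end{theorem}

In Section \ref{critical} we make this explicit at the two ends of the range of $k$. For $k=1$ and $b>0$, every boundary point must be exposed by a sphere of radius $1/b$. For $k=N-1$ and smooth $\Omega$, one needs $\cK_{N-1}\geq b$, and the set $\{\cK_{N-1}=b\}$ must support no nonzero function of $H^1(\pl\Omega)$. We deduce that patches cannot be replaced by submanifolds in Theorem \ref{flat}; for $b>0$ this fails even among smooth uniformly convex domains.

In the setting of \cite{BGI2} we can say more. Let $\rho_k(\delta)$ be the supremum of the radii of the $k$-discs contained in $S_\delta$.

\begin{theorem}\label{convex}
Let $\Omega$ be a bounded convex domain, $b=0$ and $H=0$.
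\begin{enumerate}
\item[(a)] Given $f\in C(\ol\Omega)$ and $g\in C(\pl\Omega)$, problem \eqref{DP} has a solution if and only if $\Delta_Dg\leq f$, in the sense of distributions, on every $k$-disc $D\subset\pl\Omega$. The solution is unique.
\item[(b)] If $\pl\Omega$ contains no $k$-disc, the solution of \eqref{model} satisfies
\[
\frac{\rho_k(\delta)^2}{2k}\leq\sup_{|x-y|\leq\delta}|u(x)-u(y)|\leq4(k+1)(N+2)^2\rho_k(\delta)^2 .
\]
\end{enumerate}
\end{theorem}

For $g=0$ the condition in (a) is that $f\geq0$ on the $k$-discs of $\pl\Omega$. This is the exact form of the sign condition used for $k=1$ in \cite{BGI1}, where $f^-$ decays like a power of $d$ along the whole boundary. For related results on the equation $\lambda_j(D^2u)=0$ see \cite{BR}.

We finally indicate the origin of some of the ideas. For $b=0$, the use of a function of the distance as a supersolution is modelled on the treatment of $-\log d$ in \cite{HL2}; see also \cite{Fo} for smooth domains. Regular domains are real counterparts of Sibony's B-regular domains \cite{Si}, and the role of nowhere dense sets in Section \ref{critical} is suggested by his examples. Condition (iii) is close in spirit to Harrington's quantitative Oka lemma \cite{Ha}. The gluing of local translates comes from \cite{KR,De}, and the Hahn--Banach argument behind Theorem \ref{flat} is of the kind used in \cite{HL4}.

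\section{Dirichlet problem}

We write
\[
F[u]=\Ppk(D^2u)+b|Du|=\max_{(P,h)\in Z}\cL u(\cdot,P,h).
\]
Inequalities $F[u]\leq f$, with $u$ lower semicontinuous and locally bounded and $f$ continuous, are meant in the viscosity sense. We use freely their stability under infima and lower relaxed limits \cite{CIL}. For continuous $u$, the inequality $F[u]\leq f$ holds if and only if $\cL u(\cdot,P,h)\leq f$ in the sense of distributions for every $(P,h)\in Z$, see \cite{I}. Hence $F[u*\eta_\ep]\leq f*\eta_\ep$, where $\eta_\ep$ is a standard mollifier supported in $\ol B_\ep$. By inf-convolution and mollification, $F[u_1]\leq f_1$ and $F[u_2]\leq f_2$ imply $F[u_1+u_2]\leq f_1+f_2$.

\subsection{The distance function}
Let
\[
\phi(t)=\int_0^ts^{\frac1k-1}e^{-(b+2)s}\,ds,\qquad\text{so that}\qquad\frac{\phi''(t)}{\phi'(t)}=-\frac{k-1}{kt}-b-2 .
\]
This function is increasing and concave. For $0<t\leq1/(b+2)$ we have $e^{-1}kt^{1/k}\leq\phi(t)\leq kt^{1/k}$, and therefore
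\begin{equation}\label{phi}
\phi(t)\leq3kt\,\phi'(t),\qquad \phi(\theta t)\leq3\theta^{1/k}\phi(t)\quad\text{for }0<\theta<1 .
\end{equation}

\begin{lemma}\label{distance}
Let $U$ be a bounded open set of class $C^2$ with $\cK_k\geq\sigma\geq-1$ on $\pl U$. Then
\begin{equation}\label{dist}
F[\phi(d_U)]\leq-\min\Big\{1,\ \sigma-b+\frac{\sigma_+^2}{k}\,d_U\Big\}\,\phi'(d_U)\quad\text{in }U.
\end{equation}
The same inequality holds for $U=\Omega$, with no regularity assumption, if $\Lambda_k(0^+)\geq\sigma\geq0$.
\end{lemma}

\begin{proof}
Let $x\in U$, $t=d_U(x)$, and let $y\in\pl U$ be a nearest point to $x$. The curvatures at $y$ satisfy $\kappa_i\leq1/t$. For $\gamma>0$, take a small piece of the paraboloid tangent to $\pl U$ at $y$, with the same principal directions and with curvatures $\kappa_i-\gamma$. It lies outside $U$. The distance $s$ from this piece is smooth near $x$, with $s\geq d_U$ and $s(x)=t$. The matrix $D^2s(x)$ annihilates $Ds(x)$, and its other eigenvalues are $-\mu_i$, where
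\[
\mu_i=\mu(\kappa_i-\gamma),\qquad\mu(a)=\frac a{1-ta}\quad\text{for }a<1/t.
\]
Thus, for any smooth $\psi$ with $\psi'(t)>0$,
\begin{equation}\label{eigen}
\Ppk\big(D^2\psi(s)\big)(x)=-\psi'(t)\sum_{i<k}\mu_i+\max\{-\psi'(t)\mu_k,\ \psi''(t)\}.
\end{equation}
The function $\mu$ is increasing and convex, and $\mu(a)\geq a+ta_+^2$. By Jensen's inequality,
\[
\sum_{i\leq k}\mu_i\geq k\mu\Big(\frac\sigma k-\gamma\Big)\geq\sigma+\frac{t\sigma_+^2}{k}-o(1)\quad\text{as }\gamma\to0 .
\]
Next, $\sum_{i<k}\kappa_i\geq\sigma-\kappa_k\geq-1-1/t$. Since $\mu'\leq1$ on $(-\infty,0]$, for $k\geq2$ we get
\[
\sum_{i<k}\mu_i\geq(k-1)\,\mu\Big(\frac{-1}{(k-1)t}\Big)-1-k\gamma=-\frac{k-1}{kt}-1-k\gamma .
\]
The resulting bound is trivial for $k=1$. Inserting both bounds in \eqref{eigen} gives
\[
F[\phi(s)](x)\leq\phi'(t)\max\Big\{b-\sigma-\frac{t\sigma_+^2}{k},\,-1\Big\}+o(1).
\]
A test function touching $\phi(d_U)$ from below at $x$ also touches $\phi(s)$ from below. Letting $\gamma\to0$ proves \eqref{dist}.

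For the last assertion, choose $C^2$ sets $\Omega_{1/j}\subset U_j\Subset\Omega$ with $\cK_k\geq\sigma-1/j$. Then $0\leq d-d_{U_j}\leq1/j$, and we conclude by stability.
\end{proof}

\subsection{Nonexistence}
A solution $u$ of \eqref{model} has no interior minimum, so it is positive in $\Omega$. We set
\[
m(\delta)=\sup_{S_\delta}u ,
\]
which tends to $0$ with $\delta$. The next result thus rules out solutions whenever (iii) fails.

\begin{proposition}\label{necessary}
If \eqref{model} has a solution in a bounded domain $\Omega$, then for all small $\delta$
\[
\Lambda_k(\delta)\geq b+c\,\frac{\delta}{m(\delta)},\qquad c=c(N)>0 .
\]
\end{proposition}

\begin{proof}
Let $t$ be a regular value of a smooth function $z$, and let $U=\{z>t\}$. On the tangent space of $\pl U$, the form $D^2z$ has eigenvalues $-|Dz|\kappa_i$. Consequently, at points of $\pl U$,
\begin{equation}\label{level}
F[z]\leq-a\quad\Longrightarrow\quad\cK_k\geq b+\frac a{|Dz|}.
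\end{equation}
We extend $u$ by zero outside $\Omega$.

\smallskip
\textbf{Step 1.} Given $\delta$, let $2a=\inf_{\Omega_\delta}u>0$. Take $\ep$ so small that $|u*\eta_\ep-u|<a/2$ everywhere and $u<a/2$ where $d\leq2\ep$. By Sard's theorem, $u*\eta_\ep$ has a regular value $t\in(a,3a/2)$. The set $U=\{u*\eta_\ep>t\}$ contains $\Omega_\delta$, and $\ol U\subset\Omega_{2\ep}$, where $F[u*\eta_\ep]\leq-1$. By \eqref{level}, $\Lambda_k(\delta)>b$. Hence $\Lambda_k(0^+)\geq b$, and Lemma \ref{distance} gives $F[\phi(d)]\leq0$ in $\Omega$.

\smallskip
\textbf{Step 2.} Let $\delta\leq1/(b+2)$ and
\[
z=\frac{\phi(d)}{\phi(\delta)}+\frac{u}{4m(\delta)},\qquad\tilde z=z*\eta_{\theta\delta},\qquad3\theta=24^{-k}.
\]
Where $d\geq3\delta/4$ we have $\tilde z\geq\phi(\delta/2)/\phi(\delta)\geq1/2$. Where $d\leq2\theta\delta$, \eqref{phi} gives $\tilde z\leq3(3\theta)^{1/k}+1/4=3/8$. Take a regular value $t\in(3/8,1/2)$ of $\tilde z$ and let $U=\{\tilde z>t\}$. Then
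\[
\Omega_\delta\subset U\Subset\Omega,\qquad\pl U\subset\{2\theta\delta<d<3\delta/4\}.
\]
On $\pl U$ we have $F[\tilde z]\leq-1/(4m(\delta))$. We also have $|D\tilde z|\leq C(N)/\delta$ there, because $0\leq z\leq5/4$ in $S_\delta$. Now apply \eqref{level}.
\end{proof}

\subsection{Existence}
By a \emph{barrier} we mean a bounded nonnegative $w\in\LSC(\Omega)$ such that $F[w]\leq-1$ in $\Omega$ and $w(x)\to0$ as $x\to\pl\Omega$.

\begin{proposition}\label{perron}
Let $H$ be admissible and let $f\in C(\Omega)$ be bounded. Suppose that $F[w]\leq-1$ for some bounded $w\in\LSC(\Omega)$. If $u$ and $v$ are a bounded subsolution and a bounded supersolution of the equation in \eqref{DP} in an open set $O\subset\Omega$, and $\limsup_{x\to\pl O}(u-v)\leq0$, then $u\leq v$ in $O$. If moreover $w$ is a barrier, then $\Omega$ is $b$-regular.
\end{proposition}

\begin{proof}
If $\sup(u-v)>0$, there is an open set $O'\Subset O$ such that $\max_{\pl O'}(u-v)<\max_{\ol{O'}}(u-v)$. Inf-convolution and mollification of $w$ give a smooth $\tilde w$ with $F[\tilde w]\leq-1$ near $\ol{O'}$. Since $\Ppk$ is subadditive and $H$ is $b$-Lipschitz in $p$, for $\gamma>0$ the function $v+\gamma\tilde w$ is a supersolution with right hand side $f-\gamma$. By comparison with strict supersolutions \cite[Section 5.C]{CIL}, the maximum of $u-v-\gamma\tilde w$ over $\ol{O'}$ is attained on $\pl O'$. This is a contradiction for small $\gamma$.

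Let $w$ be a barrier. If $g\in C^\infty(\R^N)$ and $C$ is large, then $g+Cw$ is a supersolution. Since $\Ppk(X)\geq-\Ppk(-X)$, the function $g-Cw$ is a subsolution. Both tend to $g$ at the boundary, so Perron's method \cite[Theorem 4.1]{CIL} yields a solution. A general $g\in C(\pl\Omega)$ is a uniform limit of smooth functions. By comparison, the corresponding solutions converge uniformly, and their limit is the unique solution of \eqref{DP}.
\end{proof}

The next two lemmas reduce the construction of a barrier to a local problem.

\begin{lemma}\label{strip}
Let $\Lambda_k(0^+)\geq b$. Suppose that for every $\ep>0$ there are $\delta>0$ and $v\in\LSC(S_\delta)$ such that $0\leq v\leq\ep$ and $F[v]\leq-1$ in $S_\delta$. Then $\Omega$ has a barrier.
\end{lemma}

\begin{proof}
There is $q\in C(\ol\Omega)$, positive in $\Omega$ and zero on $\pl\Omega$, such that $F[q]\leq-c_s<0$ in $\Omega_s$ for every $s>0$. Indeed, by Lemma \ref{distance} with $\sigma=b$, we may take $q=\phi(d)$ if $b>0$, and
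\[
q=\sum_{j\geq1}2^{-j}\min\{j\phi(d),\,R^2-|x|^2\},\qquad\text{where }\ol\Omega\subset B_R,
\]
if $b=0$.

Given $\ep$, $\delta$ and $v$, let $A=2\ep/\phi(\delta/2)$. The function $\tilde v=\min\{v+A\phi(d),2\ep\}$ equals $2\ep$ where $\delta/2\leq d<\delta$, and we extend it to $\Omega$ by this constant. Then $F[\tilde v]\leq0$ in $\Omega$, and $F[\tilde v]\leq-1$ in the strip where $A\phi(d)<\ep$. Hence $w_\ep=\tilde v+L_\ep q$ satisfies $F[w_\ep]\leq-1$ in $\Omega$ for a large constant $L_\ep\geq1/\ep$. Moreover $\limsup_{x\to\pl\Omega}w_\ep\leq2\ep$. The infimum $w=\inf_jw_{1/j}$ is locally a finite minimum, and it is a barrier.
\end{proof}

\begin{lemma}\label{glue}
Let the open set $O$ be covered by finitely many balls $B_{r/2}(x_i)$, and let $0<\tau\leq r^2/(32(k+br))$. Suppose that the functions $v_i\in C(O\cap B_r(x_i))$ satisfy $0\leq v_i\leq\tau$ and $F[v_i]\leq-1$. Then there is $v\in C(O)$ with $0\leq v\leq6\tau$ and $F[v]\leq-1$.
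\end{lemma}

\begin{proof}
Let $\tilde v_i=v_i+8\tau r^{-2}|x-x_i|^2$. Then
\[
F[\tilde v_i]\leq-1+16\tau r^{-2}(k+br)\leq-1/2 .
\]
We have $\tilde v_i\leq3\tau$ where $|x-x_i|<r/2$, and $\tilde v_i>4\tau$ where $|x-x_i|\geq3r/4$. Therefore $v(x)=2\min\{\tilde v_i(x):x\in B_r(x_i)\}$ is, near each point of $O$, the minimum of a fixed finite family of continuous supersolutions. It has the required properties.
\end{proof}

If $\Omega$ is locally the epigraph of a continuous function, there are $r,t_0>0$, finitely many balls $B_{r/2}(x_i)$ covering $\pl\Omega$, and unit vectors $e_i$ such that
\begin{equation}\label{segment}
x+te_i\in\Omega\quad\text{for }x\in\ol\Omega\cap\ol B_r(x_i),\ 0<t<t_0 .
\end{equation}
If $\Omega$ is Lipschitz, we may require in addition that $d(x+te_i)\geq t/L$ for a constant $L$.

\begin{lemma}\label{gain}
Let $\Omega$ be a bounded Lipschitz domain. There are $C,\tau_0>0$ with the following property. If $0<\beta\leq1$, $\delta\leq\tau_0\beta$ and $\Lambda_k(\delta)>b+\beta$, then there is $v\in C(S_\delta)$ such that $0\leq v\leq C\delta/\beta$ and $F[v]\leq-1$.
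\end{lemma}

\begin{proof}
Choose a $C^2$ set $\Omega_\delta\subset U\Subset\Omega$ with $\cK_k\geq b+\beta$, and let $t=(2L+1)\delta$. Let $\tau_0$ be small. For $x\in S_\delta\cap B_r(x_i)$, the point $y=x+2L\delta e_i$ satisfies $2\delta\leq d(y)\leq t$. So $y\in U$ and $d_U(y)\leq t$. By Lemma \ref{distance} and \eqref{phi}, the functions
\[
v_i(x)=\frac{\phi\big(d_U(x+2L\delta e_i)\big)}{\beta\,\phi'(t)}
\]
satisfy $F[v_i]\leq-1$ and $0\leq v_i\leq3kt/\beta$. Apply Lemma \ref{glue} with $O=S_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega$ be any bounded domain. Clearly (i) implies (ii). A solution of \eqref{model} is a barrier, so (ii) implies (i) by Proposition \ref{perron}. Proposition \ref{necessary} shows that (ii) implies (iii), and (iii) implies $\Lambda_k(0^+)\geq b$. If $\Lambda_k(0^+)>b$, a large multiple of $\phi(d)$ is a barrier by Lemma \ref{distance}.

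Now let $\Omega$ be Lipschitz and assume (iii). For any large $M$, Lemma \ref{gain} applies with $\beta=M\delta$ once $\delta$ is small. It gives a function $v$ on $S_\delta$ with $0\leq v\leq C/M$ and $F[v]\leq-1$. Lemma \ref{strip} then provides a barrier, and (i) follows.
\end{proof}

\subsection{Application: H\"older continuity up to the boundary}
Let $u$ solve \eqref{model}. Then $m$ is its modulus of continuity:
\begin{equation}\label{modulus}
\sup_{|x-y|\leq\delta}|u(x)-u(y)|=m(\delta).
\end{equation}
The inequality $\geq$ is obvious. Conversely, for $|\xi|\leq\delta$ we have $u(x)\leq u(x+\xi)+m(\delta)$ if one of the points $x,x+\xi\in\ol\Omega$ lies on $\pl\Omega$. By comparison this extends to $\Omega\cap(\Omega-\xi)$.

\begin{theorem}\label{holder}
Let $\Omega$ be a $b$-regular Lipschitz domain and let $0<\alpha<1/k$. The solution of \eqref{model} belongs to $C^{0,\alpha}(\ol\Omega)$ if and only if
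\begin{equation}\label{rate}
\liminf_{\delta\to0}\frac{\Lambda_k(\delta)-b}{\delta^{1-\alpha}}>0 .
\end{equation}
If $\Omega$ also satisfies a uniform exterior sphere condition, in particular if it is convex or of class $C^{1,1}$, the equivalence holds for all $0<\alpha\leq1$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{necessary}. Assume \eqref{rate} with $\alpha<1$. For small $\delta$, let $v$ be given by Lemma \ref{gain} with $\beta=c\delta^{1-\alpha}$. By comparison, $u\leq v+m(\delta)\phi(d)/\phi(\delta)$ in $S_\delta$. Hence
\begin{equation}\label{iterate}
m(\theta\delta)\leq C\delta^\alpha+\frac{\phi(\theta\delta)}{\phi(\delta)}\,m(\delta)\quad\text{for }0<\theta<1 .
\end{equation}
If $\alpha<1/k$, by \eqref{phi} we can fix $\theta$ so that the quotient is at most $\theta^\alpha/2$. Then $M(\delta)=\delta^{-\alpha}m(\delta)$ satisfies $M(\theta\delta)\leq C\theta^{-\alpha}+M(\delta)/2$, so it is bounded. We conclude by \eqref{modulus}.

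Suppose that $\Omega$ has exterior spheres of radius $r$. In $\Omega$, the function $d+r$ is the infimum of the distances from their centers. So $d$ is locally semiconcave, with $D^2d\leq I/r$. At almost every point $d$ is twice differentiable, $|Dd|=1$ and $D^2d\,Dd=0$. Put $\beta_0=\min\{1,\Lambda_k(0^+)-b\}\geq0$. At such a point \eqref{dist} gives $\tr(PD^2d)\leq-b-\beta_0$ whenever $P\,Dd=0$. With $\psi(t)=1-e^{-(b+1+k/r)t}$ we obtain, as in \eqref{eigen},
\[
F[\psi(d)]\leq-\beta_0\psi'(d)
\]
almost everywhere. By semiconcavity, the corresponding linear inequalities hold in the sense of distributions, so the inequality holds in the viscosity sense.

We may thus replace $\phi$ by $\psi$ in \eqref{iterate}. Since $\psi(\theta\delta)\leq2\theta\psi(\delta)$ for small $\delta$, this settles all $\alpha<1$. If $\alpha=1$, then \eqref{rate} means that $\beta_0>0$, and comparison gives $u\leq C\psi(d)$.
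\end{proof}

\section{Flatness of the boundary}

Let $V$ be a $b$-patch carried by an open set $O$, and let $v,a\in C(O)$. By mollifying $v$ and multiplying by a cut-off function, we see that
\begin{equation}\label{test}
|v|\leq\ep\ \text{ and }\ F[v]\leq-a\ \text{ in }O\quad\Longrightarrow\quad\int a\,dV\leq\ep\|\pl V\| .
\end{equation}
The following lemma is a converse.

\begin{lemma}\label{duality}
Let $K\subset\R^N$ be compact and $\ep>0$. Either there is $\varphi\in C^2_c(\R^N)$ with $|\varphi|\leq\ep$ and $F[\varphi]<-1$ on $K$, or $K$ carries a $b$-patch $V$ of mass one with $\|\pl V\|\leq1/\ep$.
\end{lemma}

\begin{proof}
Suppose that the first alternative fails. In $C(K\times Z)$, the convex set $\{\cL\varphi:\varphi\in C_c^2(\R^N),\ |\varphi|\leq\ep\}$ is then disjoint from the open convex set $\{\zeta:\zeta<-1\}$. By the Hahn--Banach theorem there is a nonzero measure $V$ with $\int\zeta\,dV\leq\int\cL\varphi\,dV$ for all such $\zeta$ and $\varphi$. The left hand side is bounded above, so $V\geq0$, and we normalize its mass to one. Then $\int\cL\varphi\,dV\geq-1$ whenever $|\varphi|\leq\ep$. Replacing $\varphi$ by $-\varphi$ completes the proof.
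\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Assume that $\Lambda_k(0^+)\geq b$ and that $\pl\Omega$ carries no accessible $b$-patch. Fix $\ep>0$. For some $\delta$, the strip $S_\delta$ carries no $b$-patch of mass one with $\|\pl V\|\leq1/\ep$. Otherwise a weak limit of such patches, as $\delta\to0$, would be an accessible $b$-patch carried by $\pl\Omega$. Apply Lemma \ref{duality} to a compact exhaustion of $S_\delta$, obtaining functions $\varphi_j$. The lower relaxed limit $v$ of $\varphi_j+\ep$ satisfies $0\leq v\leq2\ep$ and $F[v]\leq-1$ in $S_\delta$. By Lemma \ref{strip} and Proposition \ref{perron}, $\Omega$ is $b$-regular.

Conversely, let $u$ solve \eqref{model}. We know that $\Lambda_k(0^+)\geq b$. Suppose that $V=\lim V_j$ is an accessible $b$-patch. Since $t\mapsto\ep(1-e^{-t/\ep})$ is increasing and concave, the function $v=\ep(1-e^{-u/\ep})$ satisfies $F[v]\leq-e^{-u/\ep}$. By \eqref{test},
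\[
\int e^{-u/\ep}\,dV_j\leq\ep\sup_i\|\pl V_i\| .
\]
The integrand is continuous on $\ol\Omega$ and equals one on $\pl\Omega$. Letting $j\to\infty$ and then $\ep\to0$ gives $V=0$, a contradiction.

Finally, assume in addition that \eqref{segment} holds, and let $V$ be any $b$-patch carried by $\pl\Omega$. Fix a small $t>0$. By compactness, $\pl\Omega$ has a neighborhood $O\subset\bigcup_iB_{r/2}(x_i)$ such that $x+te_i\in S_{2t}$ for all $x\in O\cap B_r(x_i)$. Apply Lemma \ref{glue} to $v_i=u(\cdot+te_i)$, with $\tau=m(2t)$. By \eqref{test}, the mass of $V$ is at most $6m(2t)\|\pl V\|$. Letting $t\to0$ gives again $V=0$.
\end{proof}

\section{Critical size of the first order term}\label{critical}

By Theorem \ref{main}, the only delicate value of $b$ is $\Lambda_k(0^+)$. We now look at what decides solvability at this value.

\subsection{Smooth domains}

\begin{proposition}\label{smooth}
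A bounded domain $\Omega$ of class $C^2$ is $b$-regular if and only if $\cK_k\geq b$ on $\pl\Omega$ and the set $W=\{x\in\pl\Omega:\cK_k(x)=b\}$ carries no $b$-patch.
\end{proposition}

\begin{proof}
If $\cK_k\geq b$ on $\pl\Omega$, the same is true on $\pl\Omega_t$ for small $t$, and so $\Lambda_k(0^+)\geq b$. Conversely, if $\Lambda_k(0^+)\geq b$, then $F[\phi(d)]\leq0$. By \eqref{level} we get $\cK_k\geq b$ on $\pl\Omega_t$ for small $t$, and hence on $\pl\Omega$.

Assume then that $\cK_k\geq b$, and let $V$ be a $b$-patch carried by $\pl\Omega$. By Theorem \ref{flat}, it suffices to show that $W$ carries $V$. If a $C^2$ function $\psi$ vanishes on $\pl\Omega$, then $\int\cL\psi\,dV=0$, because a cut-off makes $\psi$ uniformly small without changing it near $\pl\Omega$. Let $s$ be the signed distance from $\pl\Omega$, positive inside, and let $\nu=Ds$. Taking $\psi=s^2$ gives $P\nu=0$, $V$-almost everywhere. For such $P$ we have $\cL s\leq h\cdot\nu-\cK_k\leq0$. Taking $\psi=s$ we conclude that
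\begin{equation}\label{tangent}
P\nu=0,\qquad\cK_k=b,\qquad h=b\nu\qquad V\text{-almost everywhere}.
\end{equation}
In particular, $W$ carries $V$.
\end{proof}

\subsection{Case $k=N-1$}
Here $\cK_{N-1}$ is the mean curvature of $\Sigma=\pl\Omega$.

\begin{theorem}\label{mean}
Let $k=N-1$. A bounded domain $\Omega$ of class $C^\infty$ is $b$-regular if and only if $\cK_{N-1}\geq b$ and the only $v\in H^1(\Sigma)$ vanishing almost everywhere in $\{\cK_{N-1}>b\}$ is $v=0$.
\end{theorem}

\begin{proof}
Assume that $\cK_{N-1}\geq b$. By Proposition \ref{smooth}, we must show that $W$ carries a $b$-patch if and only if some nonzero $v\in H^1(\Sigma)$ vanishes outside $W$. Note that
\begin{equation}\label{LB}
\cL\varphi(x,T_x\Sigma,b\nu)=\Delta_\Sigma\varphi(x)\quad\text{for }x\in W .
\end{equation}

Let $W$ carry a $b$-patch $V$, and let $\mu$ be the projection of $V$ on $\Sigma$. By \eqref{tangent} and \eqref{LB}, the distribution $\Delta_\Sigma\mu$ is a measure of total variation at most $\|\pl V\|$. By Green's representation formula, $\mu$ has a density $\vartheta\in L^1(\Sigma)$, which is nonnegative, nonzero and vanishes outside $W$. The smooth nonnegative functions $\vartheta_t=e^{t\Delta_\Sigma}\vartheta$ converge to $\vartheta$ in $L^1$ as $t\to0$, and
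\[
\int_\Sigma|\nabla\min\{\vartheta_t,1\}|^2=-\int_\Sigma\min\{\vartheta_t,1\}\,\Delta_\Sigma\vartheta_t\leq\|\Delta_\Sigma\vartheta_t\|_{L^1}\leq\|\pl V\| .
\]
Hence $v=\min\{\vartheta,1\}$ belongs to $H^1(\Sigma)$, as required.

Suppose now that $W$ carries no $b$-patch, and let $v\in H^1(\Sigma)$ vanish outside $W$. For $\ep>0$, take $\varphi$ from Lemma \ref{duality} with $K=W$, and put $\zeta=\varphi+2\ep$. Then $\ep\leq\zeta\leq3\ep$, and $\Delta_\Sigma\zeta\leq-1$ on $W$ by \eqref{LB}. Therefore
\[
\int_\Sigma|\nabla v|^2\geq\int_\Sigma\nabla\zeta\cdot\nabla\frac{v^2}{\zeta}=-\int_\Sigma\frac{v^2}{\zeta}\,\Delta_\Sigma\zeta\geq\frac1{3\ep}\int_\Sigma v^2 .
\]
Letting $\ep\to0$ gives $v=0$.
\end{proof}

In particular, $\Omega$ is $b$-regular if $\cK_{N-1}>b$ almost everywhere. A dense open set is not enough.

\begin{proposition}\label{cheese}
Let $k=N-1\geq2$ and $b\geq0$. There is a smooth bounded domain, uniformly convex if $b>0$, which is not $b$-regular although $\cK_k>b$ on a dense open subset of its boundary. In particular, its boundary contains no $k$-dimensional submanifold with $|h_M|\leq b$.
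\end{proposition}

\begin{proof}
Start with a smooth convex body of revolution whose principal curvatures equal $b/k$ on a small closed polar cap and exceed $b/k$ elsewhere. Near the cap, its boundary is the graph of a function $\psi_0$ over $\ol B_{3r}\subset\R^k$, and the cap lies over $\ol B_r$.

Take a nonzero $v_0\in C_c^\infty(B_r)$ with $0\leq v_0\leq1$, and a dense sequence $(p_j)$ in $B_r$. Points have zero capacity, since $k\geq2$. So there are nonnegative $\chi_j\in H^1(\R^k)$, equal to one in open neighborhoods $O_j$ of $p_j$, with $\sum_j\|\chi_j\|_{H^1}<\|v_0\|_{L^2}$. Then $v=(v_0-\sum_j\chi_j)_+$ is a nonzero $H^1$ function, and it vanishes outside the compact nowhere dense set $E=\operatorname{supp}v_0\setminus\bigcup_jO_j$.

Let $a\geq0$ be a smooth function on $\R^k$ with zero set $E$. The linearized mean curvature operator is elliptic and has no zeroth order term. Hence, by the implicit function theorem, for small $\ep>0$ there is a smooth $\psi_\ep$ on $\ol B_{3r}$ whose graph has the mean curvature of the graph of $\psi_0$ plus $\ep a$, and $\psi_\ep\to\psi_0$ in $C^2$ as $\ep\to0$. Replace $\psi_0$ by $\psi_0+\chi(\psi_\ep-\psi_0)$, where $\chi\in C_c^\infty(B_{3r})$ and $\chi=1$ on $B_{2r}$. For small $\ep$, the new domain has $\cK_k\geq b$, with equality exactly on the graph over $E$, and it is uniformly convex if $b>0$. It is not $b$-regular, by Theorem \ref{mean} applied to the lift of $v$.
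\end{proof}

\subsection{Case $k=1$}
Here no regularity of the boundary is needed.

\begin{theorem}\label{balls}
Let $b>0$ and $R=k/b$. A bounded domain $\Omega$ is $b$-regular if every $x_0\in\pl\Omega$ lies on the boundary of an open ball of radius $R$ that contains $\ol\Omega\setminus\{x_0\}$. For $k=1$ this condition is also necessary.
\end{theorem}

\begin{proof}
Let $B_R(c)$ be the ball associated with $x_0$, and let $z=R^2-|x-c|^2$. Then $z>0$ and $F[z]=-2b(R-|x-c|)<0$ on $\ol\Omega\setminus\{x_0\}$. Also $F[-|x-x_0|^2]\leq-1$ near $x_0$. So for every $\ep>0$ there is $L$ such that $w_{x_0,\ep}=\ep+Lz-|x-x_0|^2$ is nonnegative and satisfies $F[w_{x_0,\ep}]\leq-1$ in $\Omega$. The lower semicontinuous envelope of $\inf_{x_0,\ep}w_{x_0,\ep}$ is a barrier.

Now let $k=1$ and let $\Omega$ be $b$-regular. By Proposition \ref{necessary}, there are $C^2$ sets $\Omega_{1/j}\subset U_j\Subset\Omega$ with $\kappa_1>b$. Fix $x_*\in\Omega$, and let $U_j'$ be the component of $U_j$ containing $x_*$. These sets are convex, and they eventually contain any compact subset of $\Omega$. Thus $\Omega$ is convex. By Blaschke's rolling theorem \cite{Sch}, a $C^2$ convex body with $\kappa_1\geq1/R$ lies in the ball of radius $R$ tangent to it at any given boundary point. Passing to the limit, every $x_0\in\pl\Omega$ lies on the boundary of a ball $B(x_0)\supset\Omega$ of radius $R$. Moreover, $\ol\Omega$ is the intersection of the closures of these balls. Indeed, a point $p\notin\ol\Omega$ lies outside $\ol{B(x_0)}$ if $x_0$ is taken on the segment $[x_*,p]$.

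Suppose that the sphere $\pl B(x_0)$ contains a point $y\in\ol\Omega\setminus\{x_0\}$, and let $\Gamma$ be a shortest arc from $x_0$ to $y$ on this sphere. Any other closed ball of radius $R$ containing $\ol\Omega$ cuts the sphere in a cap smaller than a hemisphere, and therefore contains $\Gamma$. It follows that $\Gamma\subset\ol\Omega\cap\pl B(x_0)\subset\pl\Omega$. But $\Gamma$ has curvature $b$, so it carries a $b$-patch. This contradicts Theorem \ref{flat}.
\end{proof}

\section{Convex domains}

In this section $\Omega$ is convex, $b=0$ and $H=0$. The comparison principle of Proposition \ref{perron} is available, since $F[-|x|^2]=-2k$. By mollification, a solution of $\Ppk(D^2u)=f$ satisfies
\begin{equation}\label{restrict}
\Delta_Du\leq f\quad\text{in the sense of distributions on every $k$-disc }D\subset\Omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{convex}(a)]
Let $u$ be a solution, let $D\subset\pl\Omega$ be a $k$-disc with center $c$, and fix $x_*\in\Omega$. If $D'$ is a smaller concentric disc, then $D'+t(x_*-c)\subset(1-t)D+tx_*\subset\Omega$ for small $t>0$. Applying \eqref{restrict} on these translates and letting $t\to0$ proves necessity.

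For sufficiency we use Perron's method. Given $x_0\in\pl\Omega$ and $\ep>0$, it is enough to find a continuous subsolution $\underline w$ and a continuous supersolution $\ol w$ such that $\underline w\leq g\leq\ol w$ on $\pl\Omega$ and $\ol w(x_0)-\underline w(x_0)\leq C\ep$, with $C$ independent of $\ep$. Let $R=\operatorname{diam}\Omega$. Choose an affine function $\ell$ with $|D\ell|=1$, $\ell(x_0)=0$ and $\ell>0$ in $\Omega$. We can take
\[
\underline w=g(x_0)-\ep-A|x-x_0|^2+L(\ell^2-R\ell),
\]
with first $A$ and then $L$ large, since $\ell^2-R\ell\leq0$ on $\ol\Omega$ and $\Ppk(D^2\underline w)=2L-2kA$.

To construct $\ol w$, consider the face $K=\ol\Omega\cap\{\ell=0\}\subset\pl\Omega$. Place the origin in its relative interior, and let $\pi$ be the orthogonal projection on its span $E$. By the hypothesis and Fubini's theorem, $\tr(PD^2g)\leq f$ in the sense of distributions in the relative interior of $K$, for every rank $k$ projection $P$ with range in $E$. (There is no such $P$ if $\dim E<k$.) Mollify $g(\lambda\,\cdot)$ in $E$, with $\lambda<1$ close to one. This gives a smooth function $G_0$ on a neighborhood of $K$ in $E$ such that
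\[
|G_0-g|<\ep,\qquad\tr(PD^2G_0)<f+\ep\quad\text{on $K$, for all such }P .
\]
Let $G(x)=G_0(\pi x)-A'|x-\pi x|^2$. The number $\tr(P(I-\pi))$ is positive unless the range of $P$ lies in $E$. So, by compactness, $\Ppk(D^2G)<f+\ep$ on $K$ for large $A'$. For small $\delta$, this inequality persists on $\ol\Omega\cap\{\ell\leq\delta\}$, and $|G-g|<\ep$ on $\pl\Omega\cap\{\ell\leq\delta\}$.

Put $q=(R^2-|x|^2)/(2k)$ and $w_0=\|g\|_\infty+\|f\|_\infty q$. Define
\[
\ol w=\min\{G+\ep+\ep q+L'\ell,\ w_0\}\ \text{ where }\ell\leq\delta,\qquad\ol w=w_0\ \text{ elsewhere}.
\]
For large $L'$ we have $\ol w=w_0$ wherever $\ell\geq\delta/2$. Then $\ol w$ is the required supersolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(b)]
The solution exists by (a), and by \eqref{modulus} we must estimate $m(\delta)$. Write $\rho=\rho_k(\delta)$. By \eqref{restrict} and the positivity of $u$, we have $u\geq r^2/(2k)$ at the center of any $k$-disc of radius $r$ contained in $\Omega$. This gives the lower bound.

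For the upper bound we enclose $\Omega$ in a curved set. Note that $\rho\geq\delta/2$, since $S_\delta$ contains a ball of radius $\delta/2$. Let $R=(N+2)\rho\geq2\delta$ and $K=\ol\Omega+\ol B_\delta$. For a unit vector $\nu$, put
\[
\ell_\nu(x)=\delta+\sup_{y\in\Omega}\nu\cdot(y-x),\qquad C_\nu=K\cap\{\ell_\nu\leq\delta\}.
\]
Every point of $C_\nu$ is within distance $\delta$ of the convex set $\Omega\cap\{\ell_\nu<2\delta\}\subset S_\delta$. By John's theorem \cite{Sch}, this set contains an open ellipsoid, with center $c_\nu$, whose dilation by the factor $N$ covers it. At most $k-1$ semiaxes of the ellipsoid exceed $\rho$. If $\pi_\nu$ is the projection on the span of the $N-k+1$ shortest axes, then
\[
|\pi_\nu(x-c_\nu)|\leq N\rho+\delta\leq R\quad\text{on }C_\nu .
\]
Hence the concave function $z_\nu=\ell_\nu-\frac{\delta}{2R^2}|\pi_\nu(x-c_\nu)|^2$ satisfies, on $C_\nu$,
\[
\ell_\nu-\frac\delta2\leq z_\nu\leq\ell_\nu,\qquad\frac12\leq|Dz_\nu|\leq2,\qquad\Ppk(D^2z_\nu)=-\frac\delta{R^2}.
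\]
The compact set $E_\nu=\{x\in C_\nu:z_\nu\leq\delta/4\}$ contains $K\cap\{\ell_\nu\leq\delta/4\}$ and lies in $\{\ell_\nu\leq3\delta/4\}$. Choose finitely many $\nu$ so that the half-spaces $\{\ell_\nu<\delta/4\}$ cover $\pl K$, and let $U=K\setminus\bigcup_\nu E_\nu$. Then $U$ is open, contains $\ol\Omega$, and is compactly contained in the interior of $K$.

Each $y\in\pl U$ belongs to some $E_\nu$. It is then interior to $C_\nu$, and $z_\nu(y)=\delta/4$. Near $y$, the hypersurface $\{z_\nu=\delta/4\}$ lies outside $U$. Its curvatures are nonnegative, and $\cK_k\geq\beta:=\delta/(2R^2)$ by \eqref{level}. We repeat the argument of Lemma \ref{distance} with these hypersurfaces in place of $\pl U$. First, the bound $\kappa_i\leq1/t$ gives $d_U\leq k/\beta$. Next, the function
\[
\psi(t)=\frac{k+1}{\beta}\,t-\frac{t^2}2
\]
has $\psi'\geq1/\beta$ and $\psi''=-1$ on $[0,k/\beta]$, so \eqref{eigen} yields $F[\psi(d_U)]\leq-1$ in $U$. Finally, $d_U\leq d+\delta$ in $\Omega$. By comparison,
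\begin{equation}\label{upper}
u\leq\psi(d_U)\leq2(k+1)R^2\Big(1+\frac d\delta\Big)\quad\text{in }\Omega ,
\end{equation}
and therefore $m(\delta)\leq4(k+1)R^2$.
\end{proof}

\begin{remark}
The modulus $\rho_k(\delta)^2$ is valid for every bounded right hand side. Let $v$ solve \eqref{DP} with $H=0$, $g=0$ and $|f|\leq1$, so that $|v|\leq u$. The recent interior estimate of Caneti and Ferrari \cite[Theorem 1.1]{CF}, which is not used elsewhere in this paper, gives
\[
\operatorname{Lip}(v;B_{r/2})\leq C(k)\big(r^{-1}\operatorname{osc}_{B_r}v+r\big)\quad\text{for }B_r\Subset\Omega .
\]
Let $|x-y|=\delta$. If $d(x)\leq8\delta$, we use \eqref{upper} directly. Otherwise we apply the interior estimate in $B_{d(x)/2}(x)$, together with \eqref{upper} and the bound $d\leq d_U\leq2kR^2/\delta$. In both cases $|v(x)-v(y)|\leq C(N)\rho_k(\delta)^2$.
\end{remark}

\end{document}
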